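\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}(E)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vs}{v_\star}

\title{Energy-Increasing Large Deviations of Kac's Process:\\ A Short Proof of Heydecker's Counterexample}
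\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heydecker showed that Kac's energy-conserving particle system follows energy-increasing solutions of the Boltzmann equation with a probability that is exponentially, but not superexponentially, small. This contradicts the predicted rate function, which vanishes on such solutions. We give a short, self-contained proof, treating regularised hard spheres and Maxwell molecules together. The extra energy is stored in particles of nearly equal speed, which are released one at a time. A single elementary inequality for the test function $\sqrt{L^2+|v|^2}$ then gives both the energy of the limit at every time and the bound on its fourth moment. The proof applies to every nondecreasing, left-continuous energy profile, and for regularised hard spheres it gives the exact exponent.
\end{abstract}

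\tableofcontents

\section{Introduction \& Results}

Fix a dimension $d\ge2$ and a time horizon $T>0$. Kac's process \cite{Kac} describes $N$ velocities $V^1_t,\dots,V^N_t\in\R^d$ which change through elastic collisions. A collision with parameter $\sigma\in\Sph$ replaces the pair $(v,\vs)$ by
\[
v'=v-((v-\vs)\cdot\sigma)\sigma,\qquad \vs'=\vs+((v-\vs)\cdot\sigma)\sigma,
\]
so that $|v'|^2+|\vs'|^2=|v|^2+|\vs|^2$. Each ordered pair of labels\footnote{As in the generator of \cite{Hey}, the pairs $i=j$ are included. Their collisions change no velocity.} $(i,j)$ collides at rate $N^{-1}B(V^i_t-V^j_t)\,d\sigma$, where $d\sigma$ is the uniform probability measure on $\Sph$, and
\[
B(v)=1+|v|\quad\text{(regularised hard spheres)}\qquad\text{or}\qquad B(v)=1\quad\text{(Maxwell molecules)}.
\]
Under $\PP$, the initial velocities are independent with a law $\mu_0^\star$ such that $\la v,\mu_0^\star\ra=0$ and $\la|v|^2,\mu_0^\star\ra=1$. Our only further assumption is the following, which is implied by \cite[Hypothesis 1i--ii)]{Hey}.

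\begin{hypothesis}\label{hyp}
The number $z_2=\sup\{z:\la e^{z|v|^2},\mu_0^\star\ra<\infty\}$ is positive and finite.
\end{hypothesis}

We observe the empirical measures $\mu^N_t=N^{-1}\sum_i\delta_{V^i_t}$ and the empirical flux $w^N$. The latter is the measure on $E=[0,T]\times\R^d\times\R^d\times\Sph$ which puts mass $1/N$ at the time, incoming velocities and parameter $(t,v,\vs,\sigma)$ of each collision. The pair $(\mu^N_\bullet,w^N)$ lies in the metrisable space $\D\times\M$. Here $\D$ consists of the paths $\mu_\bullet=(\mu_t)_{t\le T}$ of probability measures which are c\`adl\`ag for weak convergence and have $\sup_t\la|v|^2,\mu_t\ra<\infty$, and it carries the Skorokhod $J_1$ topology. The space $\M$ of finite measures on $E$ carries the weak topology.

Write $\Delta f=f(v')+f(\vs')-f(v)-f(\vs)$, and let indicators of intervals act on the time coordinate of $E$. Every realisation of $(\mu^N_\bullet,w^N)$ satisfies the continuity equation
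\begin{equation}\tag{CE}\label{CE}
\la f,\mu_t\ra=\la f,\mu_0\ra+\la 1_{[0,t]}\Delta f,w\ra,\qquad t\le T,\quad f\in C_b(\R^d).
\end{equation}
If $\la|v|+|\vs|,w\ra<\infty$, then \eqref{CE} extends to all Lipschitz $f$ by truncation, because $|\Delta f|\le2\,\mathrm{Lip}(f)|v-\vs|$.

\subsection{The Predicted Rate Function}

Let $\overline m_\mu=B(v-\vs)\,dt\,\mu_t(dv)\mu_t(d\vs)\,d\sigma$. A path $\mu_\bullet\in\D$ solves the spatially homogeneous Boltzmann equation exactly when $(\mu_\bullet,\overline m_\mu)$ satisfies \eqref{CE}. With $H$ denoting relative entropy and $\tau(k)=k\log k-k+1$, the rate function suggested by the work of L\'eonard \cite{Leo} is
\[
\I(\mu_\bullet,w)=H(\mu_0|\mu_0^\star)+\int_E\tau\Big(\frac{dw}{d\overline m_\mu}\Big)\,d\overline m_\mu
\]
when \eqref{CE} holds and $w\ll\overline m_\mu$, and $\I=\infty$ otherwise. It vanishes on every solution started from $\mu_0^\star$, whether or not that solution conserves energy.

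\subsection{Main Results}

To handle the two kernels together, we set
\[
(\delta,\eta)=(1,0)\quad\text{for regularised hard spheres},\qquad \eta=\delta>0\text{ arbitrary}\quad\text{for Maxwell molecules}.
\]
In both cases the tilting function $K(v)=1+\eta|v|$ turns $B$ into the kernel
\[
b(v):=K(v)B(v)=1+\delta|v|.
\]
For a path of measures $\nu_\bullet$, put $m_\nu=b(v-\vs)\,dt\,\nu_t(dv)\nu_t(d\vs)\,d\sigma$.

Fix a nondecreasing, left-continuous function $\Theta:[0,T]\to[1,\infty)$ with $\Theta(0)=1$ and $\theta:=\Theta(T)-1>0$. The set of interest is
\[
\A=\Big\{(\mu_\bullet,w)\in\D\times\M:\ \eqref{CE}\text{ holds},\ w=m_\mu,\ \mu_0=\mu_0^\star,\ \la|v|^2,\mu_t\ra=\Theta(t)\text{ for all }t\Big\}.
\]

\begin{theorem}\label{main}
Under Hypothesis \ref{hyp}, the following hold for either kernel.
\begin{enumerate}[label=\roman*).]
\item The set $\A$ is nonempty and compact, and $\I\le\eta^2T\Theta(T)$ on $\A$.
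\item There is $\alpha<\infty$, depending only on $\Theta(T)$, $\delta$ and the fixed parameters $d,T$, such that every $(\mu_\bullet,w)\in\A$ satisfies
\begin{equation}\label{fourth}
\la|v|^4,\mu_t\ra\le\alpha(t-s)^{-2}\qquad\text{whenever $s<t$ and $\Theta(s)=\Theta(t)$}.
\end{equation}
\item For every open $\U\supset\A$,
\[
\liminf_N\frac1N\log\PP\big((\mu^N_\bullet,w^N)\in\U\big)\ge-z_2\theta-\eta^2T\Theta(T).
\]
\item For every $\epsilon>0$ there is an open $\V\supset\A$ such that
\[
\limsup_N\frac1N\log\PP\big((\mu^N_\bullet,w^N)\in\V\big)\le-z_2\theta+\epsilon.
\]
\end{enumerate}
\end{theorem}

For regularised hard spheres, the cost of approaching $\A$ is therefore exactly $z_2\theta$, while $\I$ predicts $0$. For Maxwell molecules, i) and iv) rule out a lower bound with rate function $\I$ once $\delta$ is small.

Theorem \ref{main} contains both parts of Heydecker's counterexample \cite[Theorem 1.3]{Hey}. In that theorem $\Theta$ is also assumed to be locally constant outside a closed set $P$ with empty interior, where $0\in P$ and $T\notin P$. Its sets $\A_\Theta$ and $\A_{\Theta,\delta}$ are obtained from $\A$ by adding the constraint
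\[
\la|v|^4,\mu_t\ra\le\alpha\,(t-p_t)^{-2},\qquad p_t=\max(P\cap[0,t]).
\]
This constraint is void for $t\in P$. For $t\notin P$, the function $\Theta$ is constant on $(p_t,t]$, and the constraint follows from \eqref{fourth} as $s\downarrow p_t$. So those sets are equal to $\A$. Item i) then gives their compactness and nonemptiness, and the stated bounds $\I=0$ and $\I\le4\delta^2T\Theta(T)$. Item iii) improves on the stated lower bounds $-\Theta(T)z_2$ and $-\Theta(T)(z_2+C\delta)$, where we may take $C=\delta T$. In particular $C=T$ serves for all $\delta\le1$; Remark \ref{constants} shows that no single $C$ can serve as $\delta\to\infty$. Finally, iv) with $\epsilon=z_2\theta/2$ gives neighbourhoods with a strictly negative exponent, uniformly in $\delta$.

After a discussion of earlier work, Section \ref{sec:det} proves two deterministic lemmas, and Section \ref{sec:proof} applies them to the particle system.

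\subsection{Literature Review \& Discussion}

\paragraph{Energy-Increasing Solutions \& Their Probability}
Solutions which gain energy from infinite velocities are due to Wennberg \cite{Wen99} and Lu and Wennberg \cite{LW}. The idea of realising them in Kac's process, by freezing $o(N)$ fast particles and releasing them later, is Heydecker's \cite{Hey}. So are the idea of tilting the Maxwell kernel to $1+\delta|v|$ and the use of energy conservation for the upper bound. We keep all three.

Basile, Benedetto, Bertini and Caglioti \cite{BBBC} later found a larger rate function for true hard spheres, under regularity assumptions on the initial density, and proved a matching lower bound for Lu--Wennberg solutions. The discovery that the exact cost is proportional to the gain in energy is theirs. Their argument goes through a microcanonical Sanov theorem and microcanonical dynamical large deviations. It also describes many paths about which Theorem \ref{main} says nothing.

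\paragraph{Povzner Inequalities}
Two classical uses of Povzner's inequality \cite{Pov} lie behind Lemma \ref{povzner}. Convex functions of $|v|^2$ give creation of moments through a superlinear differential inequality; see \cite{Des,Wen97,LM}, and \cite{Nor} for Kac's process. Concave functions of $|v|^2$ show that the energy of a solution cannot decrease \cite{MW,Lu,MWY}. We use a concave function and keep the positive term of its collision integral. That term controls the energy which the test function fails to see, so one inequality serves both purposes.

\paragraph{Comparison of the Proofs}
The proof in \cite{Hey} discretises $\Theta$ and divides the tail of an exponentially tilted initial law into layers. It then identifies the limit using three imported results: moment creation for the particle system, moment creation for the Boltzmann equation, and monotonicity of the energy. Moment creation is applied on intervals in which no particle is released, which is why the set $P$ is needed.

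Here Lemma \ref{povzner} replaces all three results and is proved from scratch. It remains useful while particles are being released, so neither $P$ nor the discretisation appears. Compactness comes from one deterministic lemma, used both for the law of large numbers and for $\A$ itself, in place of exponential tightness and Skorokhod representation. One entropy computation covers both kernels. We use no result from \cite{Hey,BBBC} or from kinetic theory. Beyond textbook measure theory and probability, we need only the two facts on point processes stated at the start of Section \ref{sec:proof}.

\section{Properties of the Boltzmann Equation}\label{sec:det}

\subsection{A Povzner Inequality}

For $L>0$, define
\[
g(v)=\sqrt{L^2+|v|^2},\qquad \phi_L=2L(g-L).
\]
The function $\phi_L$ is nonnegative and Lipschitz, and
\begin{equation}\label{defect}
|v|^2-\phi_L=(g-L)^2=\frac{|v|^4}{(g+L)^2}.
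\end{equation}
Thus $\phi_L\le|v|^2$, and $L^2(|v|^2-\phi_L)\to|v|^4/4$ as $L\to\infty$. The next lemma says that collisions increase $\la\phi_L,\nu\ra$ quickly whenever it is much smaller than the energy.

\begin{lemma}\label{povzner}
Let $a>0$. There are $c,C>0$, depending only on $a$ and $d$, with the following property. Put $F(x)=c\delta x_+^{3/2}-C(1+\delta)$. Then, for all $L>0$ and all measures $\nu$ with $\frac12\le\la1,\nu\ra\le1$ and $\la|v|^2,\nu\ra\le a$,
\begin{equation}\label{pov}
L^2\int\Delta\phi_L\;b(v-\vs)\,\nu(dv)\nu(d\vs)\,d\sigma\ \ge\ F\big(L^2\la|v|^2-\phi_L,\nu\ra\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $S=|v|^2+|\vs|^2$. There is $\kappa=\kappa(d)>0$ such that
\begin{equation}\label{kappa}
\int|v'|^2|\vs'|^2\,d\sigma\ge\kappa S^2.
\end{equation}
Indeed, both sides are continuous and homogeneous of degree $4$, so it is enough to show that the integral is positive when $S>0$. Now $v'$ or $\vs'$ can vanish only if one of $v,\vs$ is a multiple of $\sigma$ and the other is orthogonal to $\sigma$. Since $d\ge2$ and $S>0$, such $\sigma$ form a null set.

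Let $g,g_\star,g',g_\star'$ be the values of $g$ at $v,\vs,v',\vs'$. Conservation of energy gives
\[
(g'+g_\star')^2-(g+g_\star)^2=2(g'g_\star'-gg_\star),\qquad
(g'g_\star')^2-(gg_\star)^2=|v'|^2|\vs'|^2-|v|^2|\vs|^2.
\]
Factorising the two differences of squares, we find
\[
L^2\Delta\phi_L=\frac{4L^3\big(|v'|^2|\vs'|^2-|v|^2|\vs|^2\big)}{(g+g_\star+g'+g_\star')(gg_\star+g'g_\star')}.
\]
The denominator lies between $L^2(g+g_\star)$ and $8(L^2+S)^{3/2}$. Set $u=L|v|/g\le|v|$, and similarly $u_\star$. Since $S^2(L^2+S)^{-3/2}$ increases with $S$ and $S\ge|v|^2$, \eqref{kappa} yields
\[
L^2\int\Delta\phi_L\,d\sigma\ \ge\ \frac\kappa2|v|u^3-\frac{4L|v|^2|\vs|^2}{g+g_\star}.
\]
Multiply by $b=b(v-\vs)$. Using $b\ge\delta(|v|-|\vs|)$ in the first term and $b\le1+\delta|v|+\delta|\vs|$ in the second, we get
\[
L^2b\int\Delta\phi_L\,d\sigma\ \ge\ \frac{\kappa\delta}2|v|^2\big(u^3-|\vs|u^2\big)-4|v|^2|\vs|^2(1+\delta u+\delta u_\star).
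\]
As $\la|v|,\nu\ra\le\sqrt a$, the left-hand side of \eqref{pov} is therefore at least
\[
\delta\Big\la|v|^2\Big(\frac\kappa4u^3-\frac{\kappa\sqrt a}2u^2-8au\Big),\nu\Big\ra-4a^2
\ \ge\ \frac{\kappa\delta}8\la|v|^2u^3,\nu\ra-C(1+\delta).
\]
In the last step we used that a cubic with positive leading coefficient is bounded below on $[0,\infty)$. To finish, \eqref{defect} and H\"older's inequality give
\[
L^2\la|v|^2-\phi_L,\nu\ra\le\la|v|^2u^2,\nu\ra\le a^{1/3}\la|v|^2u^3,\nu\ra^{2/3}.\qedhere
\]
\end{proof}

\subsection{Limits of Approximate Solutions}

Let $\G$ be the countable family of functions on $E$ consisting of the constant $1$, a countable uniformly dense subset of $C_c(E)$, and the functions $1_{(r,t]}\Delta\phi_L$ for integers $L\ge1$ and rationals $r<t$ in $[0,T]$. Each $G\in\G$ is bounded in modulus by a multiple of $1+|v|+|\vs|$. In the following definition, $\nu^n_t$ stands for the part of the gas which is allowed to collide.

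\begin{definition}\label{approx}
Let $(\mu^n_\bullet,w^n)\in\D\times\M$ satisfy \eqref{CE} and $\la|v|+|\vs|,w^n\ra<\infty$. We call this an \emph{approximating sequence} if there are measurable paths of measures $0\le\nu^n_t\le\mu^n_t$ such that
\begin{enumerate}[label=\alph*).]
\item $\mu^n_0\to\mu_0^\star$ weakly, and $\sup_{n,t}\la|v|^2,\mu^n_t\ra<\infty$;
\item $\la1,\nu^n_t\ra\to1$ and $\la|v|^2,\nu^n_t\ra\to\Theta(t)$, uniformly in $t$;
\item $\la G,w^n-m_{\nu^n}\ra\to0$ for every $G\in\G$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{stability}
Every approximating sequence has a subsequence converging in $\D\times\M$ to a point of $\A$. This limit satisfies \eqref{fourth}, with $\alpha$ depending only on $\Theta(T),\delta,d,T$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Extraction of a Limit.}
By the energy bound in a), the measures $(1+|v|+|\vs|)\,m_{\nu^n}$ have time marginals bounded by a fixed multiple of $dt$. By Prokhorov's theorem we may pass to a subsequence along which $m_{\nu^n}\to w$ weakly, and the time marginal of $w$ obeys the same bound. By c), $w^n\to w$ vaguely and $w^n(E)\to w(E)$, so $w^n\to w$ weakly as well.

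Define signed measures $\mu_t$ from $w$ and $\mu_0=\mu_0^\star$ through \eqref{CE}. The time marginal of $w$ has no atoms, so for $f\in C_b(\R^d)$ and $t_n\to t$,
\[
\la f,\mu^n_{t_n}\ra=\la f,\mu^n_0\ra+\la1_{[0,t_n]}\Delta f,w^n\ra\longrightarrow\la f,\mu_0^\star\ra+\la1_{[0,t]}\Delta f,w\ra=\la f,\mu_t\ra.
\]
Hence $\mu_\bullet$ is a continuous path of probability measures, and $\mu^n_\bullet\to\mu_\bullet$ uniformly in time. The measure $\mu^n_t-\nu^n_t$ has vanishing mass, so also $\nu^n_t\to\mu_t$ weakly. By b) and lower semicontinuity,
\begin{equation}\label{fatou}
\la|v|^2,\mu_t\ra\le\Theta(t),
\end{equation}
and in particular $\mu_\bullet\in\D$. For $G\in C_c(E)$, bounded convergence in $(t,\sigma)$ gives $\la G,m_{\nu^n}\ra\to\la G,m_\mu\ra$. Thus $w=m_\mu$. It remains to prove equality in \eqref{fatou}, and \eqref{fourth}.

\medskip\noindent\textbf{Step 2: An Integral Inequality.}
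Fix an integer $L\ge1$ and let $y(t)=\la\phi_L,\mu_t\ra$. Since $\phi_L$ grows linearly and all second moments are bounded, $y$ is continuous, and both $\la\phi_L,\mu^n_t\ra$ and $\la\phi_L,\nu^n_t\ra$ converge to $y(t)$. For rational $r<t$, \eqref{CE} and c) give
\[
y(t)-y(r)=\lim_n\la1_{(r,t]}\Delta\phi_L,w^n\ra=\lim_n\la1_{(r,t]}\Delta\phi_L,m_{\nu^n}\ra.
\]
By b), for large $n$ Lemma \ref{povzner} applies to every $\nu^n_q$, $q\le T$, with $a=\Theta(T)+1$. Moreover $\la|v|^2-\phi_L,\nu^n_q\ra\to\Theta(q)-y(q)$ boundedly. Therefore
\begin{equation}\label{integral}
L^2\big(y(t)-y(r)\big)\ge\int_r^tF\big(L^2(\Theta(q)-y(q))\big)\,dq.
\end{equation}
By continuity this holds for all $0\le r<t\le T$. Because the lemma was applied before taking the limit, \eqref{integral} contains $\Theta$ rather than the still unknown energy of $\mu_\bullet$.

\medskip\noindent\textbf{Step 3: Comparison.}
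Choose $\beta>0$ so large that
\begin{equation}\label{beta}
c\delta\beta^{3/2}\ge2\beta+C(1+\delta)T^3.
\end{equation}
Fix $s\in[0,T)$, and for $t\in(s,T]$ put $Y(t)=L^2(\Theta(s)-y(t))$ and $Z(t)=\beta(t-s)^{-2}$. For $s<r<t$ we have
\[
Y(t)-Y(r)\le-\int_r^tF(Y(q))\,dq,\qquad Z(t)-Z(r)\ge-\int_r^tF(Z(q))\,dq.
\]
The first inequality follows from \eqref{integral}, since $\Theta$ and $F$ are nondecreasing. The second holds because \eqref{beta} gives $Z'\ge-F(Z)$. So the continuous function $Y-Z$ is nonincreasing on any interval where it is positive. It tends to $-\infty$ as $t\downarrow s$, and hence it is never positive. That is,
\begin{equation}\label{master}
L^2\big(\Theta(s)-\la\phi_L,\mu_t\ra\big)\le\frac{\beta}{(t-s)^2}\qquad\text{for all }0\le s<t\le T\text{ and all integers }L\ge1.
\end{equation}

\medskip\noindent\textbf{Step 4: Second \& Fourth Moments.}
Since $\phi_L\le|v|^2$, dividing \eqref{master} by $L^2$ and letting $L\to\infty$ gives $\la|v|^2,\mu_t\ra\ge\Theta(s)$ for all $s<t$. By left-continuity of $\Theta$, equality holds in \eqref{fatou} for every $t>0$. It holds at $t=0$ because $\mu_0=\mu_0^\star$. Thus $(\mu_\bullet,w)\in\A$.

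If $\Theta(s)=\Theta(t)$, the left-hand side of \eqref{master} is now $\la L^2(|v|^2-\phi_L),\mu_t\ra$. Letting $L\to\infty$, \eqref{defect} and Fatou's lemma give \eqref{fourth} with $\alpha=4\beta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We regard $\PP$ as the law of the initial velocities $V_0$ together with the list of collisions $(t,i,j,\sigma)$. The energy $e_N=\la|v|^2,\mu^N_t\ra$ does not depend on $t$, so no speed ever exceeds $\sqrt{Ne_N}$. Given $V_0$, the collisions therefore form a marked point process with bounded intensity. The same will be true after the change of measure.

We use two standard facts about a point process on $[0,T]$ with intensity $\lambda_t(x)\,dt\,\pi(dx)$, where $\pi$ is a finite measure on the marks and $\lambda$ is a bounded function of the earlier points \cite{Bre,DVJ}.
\begin{enumerate}[label=(P\arabic*)]
\item The time-ordered list of points $(t_k,x_k)$ has density $\prod_k\lambda_{t_k}(x_k)\exp(-\int\lambda\,dt\,d\pi)$ with respect to $\prod_kdt_k\,\pi(dx_k)$.
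\item For bounded predictable $h$, the variable $\sum_kh(t_k,x_k)-\int h\lambda\,dt\,d\pi$ has mean $0$ and variance $\EE\int h^2\lambda\,dt\,d\pi$.
\end{enumerate}
We also record the cost of the tilt $K$. For a probability measure $\mu$ we have $\iint|v-\vs|^2\,d\mu\,d\mu\le2\la|v|^2,\mu\ra$. Also $\tau(k)\le(k-1)^2/2$ for $k\ge1$, and $B=1$ whenever $\eta\neq0$. Hence
\begin{equation}\label{tilt}
\iint\tau(K(v-\vs))\,B(v-\vs)\,\mu(dv)\mu(d\vs)\le\eta^2\la|v|^2,\mu\ra.
\end{equation}

\subsection{Construction of a Change of Measure}

\paragraph{Step 1: Initial Data.}
For integers $R\ge0$, let $\rho_R=\mu_0^\star(R\le|v|^2<R+1)$. By Hypothesis \ref{hyp}, the series $\sum_R\rho_Rx^R$ has radius of convergence $e^{z_2}$. By the root test, $R^{-1}\log(1/\rho_R)\to z_2$ along some sequence of integers tending to infinity. For large $N$, let $R=R_N$ be the largest member of that sequence not exceeding $\sqrt N$, and put $\ell=\lfloor N\theta/R\rfloor$. Then
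\begin{equation}\label{params}
R\to\infty,\qquad \frac RN\to0,\qquad\frac\ell N\to0,\qquad\frac\ell N\log\frac1{\rho_R}\to z_2\theta.
\end{equation}
Under $\QQ^N$ the initial velocities are independent. The first $N-\ell$ have law $\mu_0^\star$, and the last $\ell$ have law $\mu_0^\star$ conditioned on $\{R\le|v|^2<R+1\}$.

\paragraph{Step 2: Dynamics.}
Call particle $i$ \emph{active} at time $t$ if
\[
i\le N_t:=N-\ell+\big\lfloor N(\Theta(t)-1)/R\big\rfloor.
\]
Thus one fast particle is released whenever $\Theta$ gains $R/N$, and $N_T=N$. Under $\QQ^N$, the collision rate of the pair $(i,j)$ is multiplied by
\[
K_{ij}(t)=K(V^i_{t-}-V^j_{t-})\,1\{i,j\le N_t\}.
\]
Active particles collide with each other according to the kernel $b$, and the others are frozen. Consequently $w^N$ has compensator $m_{\nu^N}$, where $\nu^N_t=N^{-1}\sum_{i\le N_t}\delta_{V^i_t}$.

Since $N_t$ is nondecreasing, the first $N_t$ particles have collided only among themselves up to time $t$, and so they still carry their initial total energy. With an error bound that is deterministic and uniform in $t$,
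\begin{equation}\label{active}
\la|v|^2,\nu^N_t\ra=\frac1N\sum_{i\le N_t}|V^i_0|^2=\frac1N\sum_{i\le N-\ell}|V^i_0|^2+\Theta(t)-1+O\Big(\frac RN+\frac1R\Big).
\end{equation}
Taking $t=T$ shows that $e_N\to\Theta(T)$ in $\QQ^N$-probability and that $\EE_{\QQ^N}e_N\to\Theta(T)$.

\begin{lemma}[Entropy of the Change of Measure]\label{entropy}
We have
\[
\limsup_NN^{-1}H(\QQ^N|\PP)\le z_2\theta+\eta^2T\Theta(T).
\]
\end{lemma}

\begin{proof}
Write $B_{ij}(t)=B(V^i_{t-}-V^j_{t-})$. By (P1), $\QQ^N\ll\PP$, and $\QQ^N$-almost surely
\[
\log\frac{d\QQ^N}{d\PP}=\ell\log\frac1{\rho_R}+\sum_{\text{collisions}}\log K_{ij}(t)-\frac1N\sum_{i,j}\int_0^T(K_{ij}-1)B_{ij}\,dt.
\]
Take expectations, first given $V_0$, and use (P2) to replace the sum over collisions by its compensator. This gives
\[
\frac1NH(\QQ^N|\PP)=\frac\ell N\log\frac1{\rho_R}+\EE_{\QQ^N}\int_0^T\frac1{N^2}\sum_{i,j}\tau(K_{ij})B_{ij}\,dt.
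\]
By \eqref{tilt}, pairs of active particles contribute at most $\eta^2e_N$ to the integrand. There are at most $2\ell N$ other pairs, and for these $\tau(K_{ij})=\tau(0)=1$. Since $N^{-2}\sum_{i,j}B_{ij}^2\le2+4e_N$, the Cauchy--Schwarz inequality bounds their contribution by $(2\ell/N)^{1/2}(2+4e_N)^{1/2}$. The claim follows from \eqref{params} and $\EE_{\QQ^N}e_N\to\Theta(T)$.
\end{proof}

\subsection{Law of Large Numbers}

\begin{lemma}\label{lln}
The set $\A$ is nonempty, and $\QQ^N((\mu^N_\bullet,w^N)\in\U)\to1$ for every open $\U\supset\A$.
\end{lemma}

\begin{proof}
The convergences in Definition \ref{approx}a) and b) hold in $\QQ^N$-probability, by $\ell/N\to0$, \eqref{active} and the law of large numbers for the first $N-\ell$ initial velocities. For c), fix $G\in\G$. The function $G^2b$ is at most a multiple of $1+|v|^3+|\vs|^3$, and $\la|v|^3,\mu^N_t\ra\le\sqrt{Ne_N}\,e_N$. So (P2) gives
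\[
\EE_{\QQ^N}\big[\la G,w^N-m_{\nu^N}\ra^2\,\big|\,V_0\big]=\frac1N\EE_{\QQ^N}\big[\la G^2,m_{\nu^N}\ra\,\big|\,V_0\big]\le\frac{C_G}{N}\big(1+\sqrt N\,e_N^{3/2}\big),
\]
with $C_G$ independent of $N$. The right-hand side tends to $0$ in probability, so c) also holds in probability.

Realise the processes, with laws $\QQ^N$, independently on one probability space. Only countably many convergences are involved. Hence every subsequence has a further subsequence along which all of them, together with $e_N\to\Theta(T)$, hold almost surely. Along it, $(\mu^N_\bullet,w^N)$ is almost surely an approximating sequence, so $\A\ne\emptyset$ by Lemma \ref{stability}.

An approximating sequence has only finitely many terms outside $\U$, since otherwise those terms would form an approximating sequence with no limit point in $\A$. So $\QQ^N((\mu^N_\bullet,w^N)\in\U)\to1$ along the further subsequence. As the first subsequence was arbitrary, the full sequence converges.
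\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Items i) and ii).}
The set $\A$ is nonempty by Lemma \ref{lln}. Any sequence in $\A$ is an approximating sequence, with $\nu^n=\mu^n$, so Lemma \ref{stability} shows that $\A$ is compact. Applied to constant sequences, the same lemma gives ii). The bound on $\I$ follows by integrating \eqref{tilt} in time, since $\mu_0=\mu_0^\star$ and $dw/d\overline m_\mu=K(v-\vs)$ on $\A$.

\medskip\noindent\textbf{Item iii).}
Let $p_N$ and $q_N$ be the probabilities of $\{(\mu^N_\bullet,w^N)\in\U\}$ under $\PP$ and $\QQ^N$. By Jensen's inequality on this event and on its complement,
\[
H(\QQ^N|\PP)\ge q_N\log\frac{q_N}{p_N}+(1-q_N)\log\frac{1-q_N}{1-p_N}\ge q_N\log\frac1{p_N}-\log2.
\]
Since $q_N\to1$ by Lemma \ref{lln}, the claim follows from Lemma \ref{entropy}.

\medskip\noindent\textbf{Item iv).}
Choose $z\in(0,z_2)$ and $\theta'\in(0,\theta)$ with $z\theta'>z_2\theta-\epsilon$. Let $f_M=|v|^2\wedge M$ and
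\[
\V_M=\{(\mu_\bullet,w):\la f_M,\mu_T-\mu_0\ra>\theta'\}.
\]
This set is open, because evaluation at $0$ and at $T$ is continuous on $\D$. On the compact set $\A$ we have $\la f_M,\mu_0\ra\le1$, while $\la f_M,\mu_T\ra\uparrow\Theta(T)$ uniformly as $M\to\infty$, by Dini's theorem. Hence $\A\subset\V_M$ for all large $M$.

For the particle system, conservation of energy gives $\la f_M,\mu^N_T-\mu^N_0\ra\le\la|v|^2-f_M,\mu^N_0\ra$. By Markov's inequality and independence of the initial velocities,
\[
\frac1N\log\PP\big((\mu^N_\bullet,w^N)\in\V_M\big)\le-z\theta'+\log\big\la e^{z(|v|^2-f_M)},\mu_0^\star\big\ra.
\]
The last term tends to $0$ as $M\to\infty$ by dominated convergence. We take $\V=\V_M$ with $M$ large.
\end{proof}

\begin{remark}[Dependence of the Constants]\label{constants}
The statement in \cite{Hey} leaves two dependences implicit, and neither can be removed. To see this, take $\Theta=2$ on $(0,T]$.

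First, $\la|v|^4,\mu_T\ra\ge4$ on $\A$, so \eqref{fourth} forces $\alpha\ge4T^2$. Thus $\alpha$ must depend on $T$.

Second, for Maxwell molecules the bound $-\Theta(T)(z_2+C\delta)$ cannot hold with one $C$ for all large $\delta$. By \eqref{beta}, a single $\alpha$ serves for all $\delta\ge1$. On $\A$ the momentum is zero by \eqref{CE}. So for $t\ge T/2$, the variable $|v-\vs|$ has second moment $4$ and uniformly bounded fourth moment under $\mu_t\otimes\mu_t$. By H\"older's inequality its mean is bounded below, and hence $\A\subset\{w(E)>c_0\delta\}$ for some $c_0>0$ independent of $\delta\ge1$. Under $\PP$, the variable $Nw^N(E)$ is Poisson with mean $NT$. When $c_0\delta\ge T$, this open set therefore has probability at most $\exp(-NT\tau(c_0\delta/T))$, and $\tau$ grows faster than linearly.
\end{remark}

\end{document}
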